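\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\mathsf{id}}
\newcommand{\im}{\mathrm i}
\newcommand{\prol}{\mathop{\mathrm{prol}}}
\newcommand{\Grass}{{\textstyle\bigwedge}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\qJ}{\boldsymbol J}
\newcommand{\qkos}{\boldsymbol\partial}
\newcommand{\qh}{\boldsymbol h}
\newcommand{\red}{\mathrm{red}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\BRST}{\mathrm{BRST}}

\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
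\newtheorem{remark}[lemma]{Remark}

\title{The Antighost Ideal and\\ BRST Reduction of Star Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bordemann, Herbig and Waldmann
which identifies the quantum BRST cohomology of a regular constraint
with a deformed Chevalley-Eilenberg cohomology on the constraint
surface. We divide the BRST algebra by the differential left ideal
generated by the antighosts. One geometric series shows that this ideal
is contractible and that the quotient is the space of cochains on the
constraint surface. The argument needs no quantised Koszul resolution,
no perturbation lemma and no tubular neighbourhood. For proper group
actions we also obtain the reduced star product, without constructing
equivariant homotopies.
\end{abstract}

\tableofcontents

\section{Introduction}

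This note gives a short and self-contained proof of the basic theorem
on BRST reduction in deformation quantization \cite{BFFLS}. Let a Lie
algebra $\g$ act on a star product algebra through a quantum momentum
map, and let $0$ be a regular value of its classical limit $J$.
Bordemann, Herbig and Waldmann showed that the quantum BRST cohomology
is the Chevalley-Eilenberg cohomology of a deformed representation of
$\g$ on the functions on $C=J^{-1}(0)$, and that in degree zero it is
Dirac's reduced algebra \cite[Thm.~29]{BHW}. For proper actions and
strongly invariant star products they deduced a formula for a star
product on the reduced phase space \cite[Thm.~32]{BHW}.

The original proof has four stages. The classical Koszul complex is
contracted by means of a tubular neighbourhood, with a side condition on
the homotopy. The BRST operator is split into a Chevalley-Eilenberg and
a quantised Koszul differential. The restriction map and the homotopy
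are deformed so as to contract the quantised Koszul complex. Finally the
homotopy is perturbed again to take in the Chevalley-Eilenberg
differential. Bordemann, Herbig and Pflaum \cite{BHP,Her} shortened the
last two stages by using two versions of the homological perturbation
lemma, and later accounts follow them, see e.g.\ \cite{PRS,EKS}.
Sevostyanov \cite{Sev} views the BRST algebra as the endomorphism
complex of the quantised Koszul complex and computes its cohomology by a
spectral sequence, taking the acyclicity of the latter complex as a
hypothesis. Gutt and Waldmann \cite{GW} construct the reduced star
product from the quantised Koszul complex alone.

All these approaches first require a quantised Koszul resolution. We
work instead with the whole BRST operator $D$, and divide by the
smallest $D$-stable left ideal $\cN$ containing the antighosts. Let $h$
be any homotopy for the \emph{classical} Koszul complex. The point is
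that $Dh+hD$ is invertible on the terms containing an antighost, and
that $h$ takes its values among these terms. This leads to the following
results:
\begin{enumerate}
\item The ideal $\cN$ is contractible, and the prolonged cochains of $C$
      form a complement to it (Proposition~\ref{KeyProp}). All we use
      about $D$ is $D^2=0$ and its values on generators, and $h$ need
      not satisfy any side condition.
\item The deformed restriction map, the deformed representation, an
      explicit homotopy equivalence and the Dirac picture are read off
      from this decomposition (Theorem~\ref{MainThm}). This works on any
      Poisson manifold and for any linear prolongation.
\item For proper actions an equivariant retraction onto $C$ is the only
      further ingredient needed for the reduced star product
      (Theorem~\ref{ProperThm}).
\end{enumerate}

The theorems themselves are those of \cite{BHW}, and several of our
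tools are known. The local Koszul homotopies are the classical ones used
there, and gluing splittings of the Koszul complex by a partition of
unity occurs in \cite[Sect.~3]{BHP}. The use of the ghost Fock space to
see that the BRST charge has square zero goes back to Kostant and
Sternberg \cite{KS}, see also \cite{Sev,Her}. Correcting a homotopy by
the inverse of an anticommutator is a standard device, used in
\cite{BHW,BHP}, and Proposition~\ref{KeyProp} is a relative of the
perturbation lemma \cite{Cra} and of abstract Hodge decompositions
\cite{CL}. Our contribution is to apply this device directly to $\cN$,
so that one short argument replaces the last three of the four stages.

Section~\ref{StarSec} fixes the setting. Sections~\ref{KoszulSec}
and~\ref{BRSTSec} each supply one lemma, and Section~\ref{MainSec}
proves the main theorem. Proper actions are treated in
Section~\ref{ProperSec}. In Section~\ref{CompareSec} we check that the
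particular homotopy formulas printed in \cite{BHW} follow as well.

\medskip
\noindent
Notation: Functions are complex-valued, repeated indices are summed, and
$\nu:=\im\lambda$. Linear maps are extended $\mathbb C[[\lambda]]$-linearly
to formal series. Brackets of algebra elements and of operators are
graded commutators, and $i(\cdot)$ is left insertion in a Gra{\ss}mann
algebra.

\section{Star products and quantum constraints}
\label{StarSec}

Let $M$ be a Poisson manifold with a \emph{star product}
$f*g=\sum_k\lambda^kC_k(f,g)$. Thus $A:=(C^\infty(M)[[\lambda]],*)$ is an
associative $\mathbb C[[\lambda]]$-algebra with unit $1$, the $C_k$ are
bidifferential, $C_0(f,g)=fg$, and $C_1(f,g)-C_1(g,f)=\im\{f,g\}$. The
star product is of \emph{Vey type} if $C_k$ has order at most $k$ in
each argument.

Let $\g$ be a real Lie algebra with basis $e_1,\dots,e_n$, dual basis
$e^1,\dots,e^n$ and structure constants $f^c_{ab}$. A representation
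$\varrho$ on a space $Q$ has the Chevalley-Eilenberg differential
\begin{equation}\label{CE}
  e^a\wedge\varrho(e_a)-\tfrac12 f^c_{ab}\,e^a\wedge e^b\wedge i(e_c)
\end{equation}
on $\Grass\g^*\otimes Q$, with cohomology $H_\CE(\g,Q)$.

We fix a smooth map $J=J_ae^a:M\to\g^*$ and a \emph{quantum momentum map}
deforming it, that is, elements $\qJ_a=J_a+O(\lambda)$ of $A$ with
$[\qJ_a,\qJ_b]=\nu f^c_{ab}\qJ_c$. Then
$\varrho_M(e_a):=\nu^{-1}[\qJ_a,\cdot\,]$ is a representation of $\g$ by
derivations of $A$. The trace of the adjoint representation vanishes on
commutators, so the shifted constraints
\[
  K_a:=\qJ_a+\tfrac{\nu}{2}f^b_{ab}
\]
obey the same relations and define the same $\varrho_M$. Hence the
\emph{quantum vanishing ideal} $\cI:=\sum_aA*K_a$ is a
$\varrho_M$-stable left ideal. It is a two-sided ideal in its
\emph{idealiser}
\begin{equation}\label{Idealiser}
  \cB:=\{f\in A\mid \cI*f\subset\cI\}
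      =\{f\in A\mid [K_a,f]\in\cI\text{ for all }a\},
\end{equation}
and $\cB/\cI$ is Dirac's reduced algebra.

\section{The constraint surface and its Koszul complex}
\label{KoszulSec}

From now on $0$ is a regular value of $J$, and $\iota:C\to M$ is the
embedding of $C:=J^{-1}(0)\neq\emptyset$. A \emph{prolongation} is any
linear map $\prol:C^\infty(C)\to C^\infty(M)$ with $\iota^*\prol=\id$.
On $\Grass\g\otimes C^\infty(M)$ we have the Koszul differential
$\partial:=J_a\,i(e^a)$. We extend $\iota^*$ by zero in positive degrees,
so that $\iota^*\partial=0$.

By a \emph{box} we mean an open subset $W\cong Y\times V$ of $M$, with $Y$
a coordinate domain in $C$ and $V$ a ball around $0$ in $\g^*$, such that
$J(y,\mu)=\mu$ and $\iota(y)=(y,0)$. By the submersion theorem $C$ is
covered by boxes.

\begin{lemma}\label{KoszulLem}
Prolongations exist. For each of them there is a linear map $h$ of
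degree $+1$ on $\Grass\g\otimes C^\infty(M)$ with
\begin{equation}\label{Koszul}
  \partial h+h\partial=\id-\prol\iota^*.
\end{equation}
\end{lemma}
\begin{proof}
On a box $W$ put, for $x$ of degree $k$,
\[
  (h_Wx)(y,\mu):=e_a\wedge\int_0^1t^k\,
  \frac{\partial x}{\partial\mu_a}(y,t\mu)\,dt .
\]
Then $(\partial h_W+h_W\partial)x=\int_0^1\frac{d}{dt}\big(t^kx(y,t\mu)\big)dt$,
which is $x$ for $k>0$ and $x-x(y,0)$ for $k=0$. On $W=M\setminus C$ the
operator $h_W:=(J_bJ_b)^{-1}J_a\,e_a\wedge$ satisfies
$\partial h_W+h_W\partial=\id$. Take a partition of unity $(\psi_W)$
subordinate to these open sets. As $\partial$ is $C^\infty(M)$-linear,
\eqref{Koszul} holds for
\[
  hx:=\sum_W\psi_W\,h_W(x|_W),\qquad
  \prol\phi:=\sum_{W\text{ a box}}\psi_W\,\phi(y).
\]
For any other prolongation $\prol'$, replace $h$ by
$h(\id-\prol'\iota^*)$.
\end{proof}

We fix any pair $\prol$, $h$ as in the lemma.

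\section{The quantum BRST operator and the antighost ideal}
\label{BRSTSec}

\begin{definition}
The quantum BRST algebra $\cA$ is the tensor product over
$\mathbb C[[\lambda]]$ of $A$ with the Clifford algebra generated by
ghosts $e^a$ and antighosts $e_a$ subject to
\[
  e^ae^b+e^be^a=0,\qquad e_ae_b+e_be_a=0,\qquad
  e_ae^b+e^be_a=2\nu\delta_a^b .
\]
It is graded by the ghost number, which is $1$ for ghosts and $-1$ for
antighosts. The BRST charge and the BRST operator are
\[
  \Theta:=K_ae^a-\tfrac14f^c_{ab}\,e^ae^be_c,\qquad
  D:=\nu^{-1}[\Theta,\cdot\,].
\]
\end{definition}
The odd derivation $D$ is well defined because $\cA$ is
super-commutative modulo $\lambda$. We always order monomials with the
ghosts on the left, which identifies $\cA$ with
$\Grass\g^*\otimes\Grass\g\otimes A$. This is the standard ordered BRST
algebra of \cite{BHW}; the other orderings considered there describe the
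same algebra and charge in other bases.

Let $\cF_k$ be the $A$-span of the ordered monomials with at least $k$
antighosts. Then $\cF_1=\sum_a\cA e_a$ is a left ideal, and
$\cA=\cA_0\oplus\cF_1$ with $\cA_0:=\Grass\g^*\otimes A$. We set
\[
  \cN:=\cF_1+D\cF_1,\qquad
  \cE:=\Grass\g^*\otimes C^\infty(C)[[\lambda]],
\]
and call $\cN$ the \emph{antighost ideal}. The maps of
Section~\ref{KoszulSec} extend to $\iota^*:\cA\to\cE$, $\prol:\cE\to\cA$
and $\partial,h:\cA\to\cA$, where $\partial$ and $h$ pass $l$ ghosts with
the sign $(-1)^l$. Equation \eqref{Koszul} remains true.

The \emph{weight} of a term is its number of ghosts plus its power of
$\lambda$. The four maps just mentioned preserve it. We call a
$\mathbb C[[\lambda]]$-linear operator $s$ on $\cA$ or $\cE$ \emph{small}
if it strictly raises the weight. There are only $n$ ghosts, so
$s^{n+m}$ is then divisible by $\lambda^m$, and $\id+s$ has the inverse
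$\sum_m(-s)^m$.

\begin{lemma}\label{DLem}
\begin{enumerate}
\item $\Theta^2=0$, and hence $D^2=0$.
\item On $\cA_0$ the operator $D$ is the Chevalley-Eilenberg
      differential $\delta$ of $\varrho_M$.
\item $D-2\partial$ is small, and $D\cF_{k}\subset\cF_{k-1}$ for $k\ge1$.
\item $\cN=(\Grass\g^*\otimes\cI)\oplus\cF_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the left module $\cA/\cF_1=\cA_0$ the antighost $e_a$ acts as
$2\nu\,i(e_a)$. So $\Theta$ acts as $\nu$ times the differential
\eqref{CE} of the representation $e_a\mapsto\nu^{-1}K_a*\,\cdot\,$ on
$A[\lambda^{-1}]$, and $\Theta^2$ acts as zero. This module is faithful.
Indeed, write a non-zero element as $\sum_Sx_Se_S$ with $x_S\in\cA_0$ and
$S\subset\{1,\dots,n\}$, and take $S$ minimal with $x_S\ne0$. The
element then maps $e^S$ to $\pm(2\nu)^{|S|}x_S\neq0$. This proves (i).

On generators we have
\[
  Df=e^a\varrho_M(e_a)f,\qquad
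  De^c=-\tfrac12f^c_{ab}e^ae^b,\qquad
  De_a=2K_a+f^c_{ba}e^be_c .
\]
The first two formulas give (ii). For $x\in\Grass^l\g^*\otimes A$ the
third gives
\begin{equation}\label{Leibniz}
\begin{split}
  D(x\,e_{a_1}\cdots e_{a_k})={}&(\delta x)\,e_{a_1}\cdots e_{a_k}\\
  &+\sum_{j}(-1)^{l+j-1}x\,e_{a_1}\cdots
    \big(2K_{a_j}+f^c_{ba_j}e^be_c\big)\cdots e_{a_k}.
\end{split}
\end{equation}
The first term has an extra ghost. The terms with $K_{a_j}$ give
$2\partial$ up to higher orders in $\lambda$. In the remaining terms we
move $e^b$ to the left: either it survives as an extra ghost, or it
cancels one antighost and leaves a factor $2\nu$. In every case at least
$k-1$ antighosts remain, which proves (iii). Finally
$D\cF_2\subset\cF_1$ and $D(xe_a)\equiv\pm2xK_a$ modulo $\cF_1$, which
proves (iv).
\end{proof}

\section{Contraction of the antighost ideal and BRST cohomology}
\label{MainSec}

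We replace $\partial$ by $\frac12D$ in \eqref{Koszul} and define
\[
  \Delta:=\tfrac12(Dh+hD),\qquad T:=\prol\iota^*+\Delta .
\]
By \eqref{Koszul} and Lemma~\ref{DLem}(iii), the operator
$T-\id=\frac12[D-2\partial,h]$ is small and preserves each $\cF_k$. So
$T$ is inverted by a geometric series, and $T^{-1}$ preserves each
$\cF_k$, preserves the ghost number, and does not lower the weight. We
put
\begin{equation}\label{Maps}
  r:=\iota^*T^{-1},\qquad H:=\tfrac12T^{-1}h,\qquad P:=\id-DH-HD .
\end{equation}
Note that $H\cF_k\subset\cF_{k+1}$, that $\Delta$ and $P$ commute with
$D$, and that $\Delta$ and $\id-P$ take their values in $\cN$.

\begin{proposition}\label{KeyProp}
The operator $P$ vanishes on $\cN$. Moreover $\cA=\prol\cE\oplus\cN$, and
$r$ is the corresponding projection: $r\prol=\id$ and $\ker r=\cN$.
\end{proposition}
\begin{proof}
On $\cF_1$ we have $\Delta=T$. Hence $\Delta$ is injective on $\cF_1$,
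and $\Delta H=\frac12h$. Therefore
\[
  \Delta P=\Delta-D\Delta H-\Delta HD=\Delta-\tfrac12Dh-\tfrac12hD=0 .
\]
Now $P$ preserves $\cF_1$, since $DH\cF_1\subset D\cF_2\subset\cF_1$ and
$H\cA\subset\cF_1$. So $P\cF_1=0$ by injectivity, and $P\cN=0$ because
$P$ commutes with $D$.

The identity $x=TT^{-1}x=\prol rx+\Delta T^{-1}x$ shows that
$x-\prol rx\in\cN$ for all $x$. It remains to see that the sum is
direct. Since $\iota^*H=0$ and $\iota^*\partial=0$,
\[
  \iota^*P\prol=\id-\iota^*(D-2\partial)H\prol .
\]
This differs from the identity by a small operator, so it is injective.
As $P\cN=0$, it follows that $\prol c\in\cN$ only for $c=0$.
\end{proof}

We write $H_\BRST$ for the cohomology algebra of $(\cA,D)$, and $x_0$ for
the component in $\cA_0$ of an element $x\in\cA$.

\begin{theorem}[\cite{BHW}]\label{MainThm}
Let $0$ be a regular value of $J$ and let $\prol$ be any prolongation.
\begin{enumerate}
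\item The map $r:A\to C^\infty(C)[[\lambda]]$ is the unique
      $\mathbb C[[\lambda]]$-linear map with $r\cI=0$ and $r\prol=\id$.
      In particular it does not depend on $h$. Its kernel is $\cI$, and
      $r=\iota^*+O(\lambda)$. The formula
      $\varrho_C(\xi):=r\varrho_M(\xi)\prol$ defines a representation of
      $\g$ with $\varrho_C(\xi)r=r\varrho_M(\xi)$.
\item Give $\cE$ the Chevalley-Eilenberg differential $\delta^c$ of
      $\varrho_C$. Then $r:\cA\to\cE$ and $\sigma:=P\prol:\cE\to\cA$ are
      chain maps with
      \[
        r\sigma=\id,\qquad \id-\sigma r=DH+HD .
      \]
      Hence
      \[
        \Psi:H^\bullet_\BRST\to H^\bullet_\CE(\g,C^\infty(C)[[\lambda]]),
        \qquad [x]\mapsto[rx],
      \]
      is an isomorphism with inverse $[c]\mapsto[\sigma c]$.
\item Through $\Psi$ the Chevalley-Eilenberg cohomology becomes a
      $\mathbb Z$-graded associative unital algebra, with product
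      $[c_1]*[c_2]=[r((\sigma c_1)(\sigma c_2))]$.
\item The map $H^0_\BRST\to\cB/\cI$, $[x]\mapsto x_0+\cI$, is a
      well-defined isomorphism of algebras.
\item For $\varrho_C$-invariant $c_1,c_2\in C^\infty(C)[[\lambda]]$ the
      product is
      \[
        c_1*c_2=r(\prol c_1*\prol c_2).
      \]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Proposition~\ref{KeyProp} and Lemma~\ref{DLem}(iv), the kernel of
$r$ on $A$ is $\cN\cap A=\cI$, and $f-\prol rf\in\cI$ for all $f\in A$.
This gives uniqueness. It also gives $r=\iota^*+O(\lambda)$, because
$\iota^*\cI$ vanishes modulo $\lambda$. The quotient $A/\cI$ is a
$\g$-module, and $\varrho_C$ is this module structure transported by $r$.

(ii) Since $r$ vanishes on $\cN$, it is zero on $\cF_1$ and equals
$\id\otimes r$ on $\cA_0$. So $rD=\delta^cr$ holds on $\cA_0$ by (i) and
Lemma~\ref{DLem}(ii), and on $\cF_1$ both sides vanish. The maps $\id-P$
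and $\id-\prol r$ take values in $\cN$, which is killed by $r$ and by
$P$. Hence $r\sigma=r\prol=\id$ and $\sigma r=P$. Finally
$D\sigma=PD\prol=\sigma rD\prol=\sigma\delta^c$.

(iii) This is the product of $H_\BRST$ transported by $\Psi$.

(iv), (v) We have $r[K_a,f]=\nu\varrho_C(e_a)rf$. By \eqref{Idealiser},
$f$ therefore lies in $\cB$ exactly when $rf$ is invariant. So $r$
induces a bijection $\cB/\cI\to H^0_\CE$, whose inverse is induced by
$\prol$. Since $rx=rx_0$, the map in (iv) is $\Psi$ followed by this
inverse, so it is well defined and bijective. For $x,x'$ of ghost number
zero we have $xx'\equiv xx_0'\equiv x_0*x'_0$ modulo $\cF_1$, because
$\cF_1$ is a left ideal and $x_0'\in A$ commutes with the antighosts.
This proves (iv). The bijection $\cB/\cI\to H^0_\CE$ is then
multiplicative too, which is (v).
\end{proof}

By the uniqueness in (i), $r$ agrees on $A$ with the deformed restriction
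map $\boldsymbol{\iota^*}$ of \cite{BHW}, so $\varrho_C$ is the
representation considered there.

\section{Proper actions and the reduced star product}
\label{ProperSec}

Let a connected Lie group $G$ with Lie algebra $\g$ act properly on $M$,
with equivariant momentum map $J$. We use two standard facts about
proper actions: there is an invariant Riemannian metric
\cite[Thm.~4.3.1]{Pal}, and every cover by invariant open sets has a
subordinate invariant smooth partition of unity \cite[Thm.~5.2.5]{PT}.

We call a prolongation \emph{geometric} if there is a smooth retraction
$\tau$ of a neighbourhood of $C$ onto $C$ such that
$\prol\phi=\phi\circ\tau$ on that neighbourhood for all $\phi$. This
includes the geometric prolongations of \cite{BHW}.

\begin{lemma}\label{RetractLem}
There is a $G$-equivariant geometric prolongation.
\end{lemma}
\begin{proof}
On the open set where $J$ is a submersion, call a vector horizontal if it
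is orthogonal to $\ker TJ$ for an invariant metric. Let $\tau(x)$ be the
end point of the horizontal lift, starting at $x$, of the segment from
$J(x)$ to $0$. The lift solves an ordinary differential equation
depending smoothly on $x$, and it is constant for $x\in C$. So the set
$U$ on which it exists is an open neighbourhood of $C$, and $\tau:U\to C$
is a smooth retraction. Since $G$ acts linearly on $\g^*$, it maps such
lifts to such lifts. Thus $U$ is invariant and $\tau$ is equivariant.
Put $\prol\phi:=\psi\cdot(\phi\circ\tau)$, where $(\psi,1-\psi)$ is an
invariant partition of unity subordinate to $(U,M\setminus C)$.
\end{proof}

For a geometric prolongation the map $(\tau,J)$ is a local diffeomorphism
at each point of $C$. So $C$ is covered by \emph{adapted} boxes, those in
which $(\prol\phi)(y,\mu)=\phi(y)$.

\begin{lemma}\label{LocalLem}
Let $\prol$ be geometric and write $r=\sum_m\lambda^mr_m$ on $A$. In an
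adapted box, $r_m$ is a finite sum
\[
  (r_mf)(y)=\sum_{\alpha,\beta}w_{\alpha\beta}(y)\,
  (\partial_y^\alpha\partial_\mu^\beta f)(y,0)
\]
with smooth coefficients, of an order bounded independently of the box.
If $*$ is of Vey type, only $|\alpha|\le m$ occurs.
\end{lemma}
\begin{proof}
Theorem~\ref{MainThm} applies to the box $W$ itself and gives a map
$r_W$. Restricting the relation $f-\prol rf\in\cI$ to $W$ shows that
$(rf)|_Y=r_W(f|_W)$, so we may assume $M=W$. Then
\[
  f=\prol\iota^*f+\mu_ah^af,\qquad
  (h^af)(y,\mu):=\int_0^1\frac{\partial f}{\partial\mu_a}(y,t\mu)\,dt .
\]
Write $g*K_a=\mu_ag+\sum_{k\ge1}\lambda^kR_{k,a}g$. The $R_{k,a}$ are
differential operators, of order at most $k$ in the Vey case. Since $r$
kills $(h^af)*K_a$, we obtain
\[
  r_0=\iota^*,\qquad r_m=-\sum_{k=1}^mr_{m-k}R_{k,a}h^a\quad(m\ge1).
\]
The claim follows by induction, because composing with $h^a$ adds one
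$\mu$-derivative and leaves $\alpha$ unchanged:
$\iota^*\partial_y^\alpha\partial_\mu^\beta h^a
 =(|\beta|+1)^{-1}\iota^*\partial_y^\alpha\partial_\mu^\beta\partial_{\mu_a}$.
\end{proof}

\begin{remark}
Only the derivatives along $C$ obey the bound $m$. For the Moyal product
on $\mathbb R^2$ with $\{y,\mu\}=1$ and $\qJ=\mu$ one finds
$r=\iota^*\exp(-\frac\nu2\partial_y\partial_\mu)$, so $r_m$ has total
order $2m$. The bound stated in \cite[Lemma~27]{BHW} should therefore be
read as a bound on $|\alpha|$. This suffices below.
\end{remark}

The star product is \emph{strongly invariant} if $[J_a,f]=\nu\{J_a,f\}$
for all $a$ and $f$. For proper actions on symplectic manifolds such star
products exist \cite[Sect.~5.8]{Fed}.

\begin{theorem}[\cite{BHW}]\label{ProperThm}
Let $*$ be strongly invariant, let $\qJ=J$, and let $\prol$ be
$G$-equivariant.
\begin{enumerate}
\item The representations $\varrho_M$ and $\varrho_C$ are the classical
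      ones, given by the infinitesimal action. Hence
      $H^\bullet_\BRST\cong H^\bullet_\CE(\g,C^\infty(C))[[\lambda]]$.
\item In all degrees, $[c_1]*[c_2]=[r((\prol c_1)(\prol c_2))]$.
\item Let $G$ act freely on $C$, with quotient map $\pi:C\to M_\red$. Then
      \[
        \pi^*(u*_\red v)=r(\prol\pi^*u*\prol\pi^*v)
      \]
      defines an associative product on $C^\infty(M_\red)[[\lambda]]$,
      and $\pi^*f_\red:=rf$ defines a homomorphism $f\mapsto f_\red$ on
      the algebra of $G$-invariant elements of $A$. If $\prol$ is
      geometric, $*_\red$ is a star product for the reduced Poisson
      bracket, and it is of Vey type if $*$ is.
\item Any two equivariant geometric prolongations give equivalent star
      products: these are intertwined by a series $\id+O(\lambda)$ of
      differential operators.
\end{enumerate}
\end{theorem}
\begin{proof}
Strong invariance says that $\varrho_M$ is classical. As $\prol$ is
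equivariant and $r\prol=\id$, the same holds for
$\varrho_C=r\varrho_M\prol$. This proves (i). By Lemma~\ref{DLem}(ii),
$\prol$ is now a chain map. It is right inverse to $r$, so it induces
$\Psi^{-1}$, which proves (ii).

Since $G$ is connected, the invariants of $\varrho_C$ are the pull-backs
under $\pi$. So $*_\red$ is the product of Theorem~\ref{MainThm}(v).
Invariant elements of $A$ lie in $\cB$, where $r$ is multiplicative, so
$f\mapsto f_\red$ is a homomorphism. Now let $\prol$ be geometric. The
coefficient of $\lambda^m$ in $r(\prol\phi*\prol\phi')$ is
\[
  \sum_{k=0}^m r_{m-k}\,C_k(\prol\phi,\prol\phi').
\]
In an adapted box the two arguments do not depend on $\mu$. By
Lemma~\ref{LocalLem} this expression is therefore bidifferential on $C$,
of order at most $m$ in each argument in the Vey case. Evaluating along
local sections of $\pi$ gives the same statements for $*_\red$. The
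constant $1$ is the unit, since $\prol1=1$ near $C$ and $r$ is local.
Finally, $r=\iota^*+O(\lambda)$ shows that $u*_\red v=uv+O(\lambda)$ and
that the commutator of $u$ and $v$ pulls back to
$\nu\,\iota^*\{\prol\pi^*u,\prol\pi^*v\}+O(\lambda^2)$. The leading term
is $\nu\pi^*\{u,v\}_\red$ by the definition of the reduced bracket. This
proves (iii).

For (iv), let $r'$ belong to a second prolongation. Both reduced algebras
are identified with $\cB/\cI$, so $r'\prol=\id+O(\lambda)$ is an
isomorphism between them. Its coefficients are differential operators on
$C$ by Lemma~\ref{LocalLem} and the chain rule, and they descend to
$M_\red$ as before.
\end{proof}

\section{Comparison with the augmented double complex}
\label{CompareSec}

In \cite{BHW} the homotopy equivalence of Theorem~\ref{MainThm}(ii) is
expressed through a contraction of an augmented double complex. Nothing
above depends on those formulas, but we derive them so that every
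assertion of the original theorem is covered.

Ordering the terms of \eqref{Leibniz} gives $D=\delta+2\qkos$. Here
$\delta$ is the Chevalley-Eilenberg differential of the module
$\Grass\g\otimes A$, and for $x\in\Grass^l\g^*\otimes A$ and
$\xi\in\Grass\g$,
\[
  \qkos(x\xi)=(-1)^lx\Big(K_a\,i(e^a)\xi
  +\tfrac\nu2f^c_{ab}\,e_c\,i(e^a)i(e^b)\xi\Big).
\]
Let $\varepsilon:=(-1)^l$ on the $l$-cochains in $\cE$. In \cite{BHW}
this sign is part of the restriction and prolongation maps, so the
isomorphism there is $\varepsilon\Psi$; the induced product is the same.
Place $\cE$ in antighost degree $-1$ and define on $\cE\oplus\cA$
\[
  \hat\delta:=\delta^c+\delta,\qquad
  \hat\qkos:=\varepsilon r+\qkos,\qquad
  \hat D:=\hat\delta+2\hat\qkos,\qquad
  \hat h:=\prol\varepsilon+h .
\]
Since $r$ is a chain map, $\hat D^2=0$. Sorting this equation by
antighost degree shows that $\hat\delta$ and $\hat\qkos$ are
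anticommuting differentials.

\begin{proposition}
The operators
\[
  \hat\qh:=\hat h\,[\hat\qkos,\hat h]^{-1},\qquad
  \hat\qh{}':=\tfrac12\hat\qh\,\big(\id+\tfrac12[\hat\delta,\hat\qh]\big)^{-1}
\]
are well defined, and $[\hat D,\hat\qh{}']=\id$. For a cocycle $c\in\cE$,
\[
  (\varepsilon\Psi)^{-1}[c]=[2\hat\qh{}'c]
  =\Big[\sum_{k=0}^n\big(-\tfrac12\hat\qh\delta\big)^k\prol\varepsilon c\Big].
\]
In the situation of Theorem~\ref{ProperThm}, if $h$ is also equivariant,
then $[\hat\delta,\hat\qh]=0$.
\end{proposition}
\begin{proof}
If $d^2=0$ and $[d,s]$ is invertible for an odd operator $s$, then
$s[d,s]^{-1}$ contracts $d$, because $[d,s]$ commutes with $d$. This
applies to $[\hat\qkos,\hat h]=\id+O(\lambda)$. It then applies to
$[\hat D,\hat\qh]=2\,\id+[\hat\delta,\hat\qh]$, whose second summand adds
a ghost and is thus nilpotent.

The equation $\hat D\hat\qh{}'c=c$ says that $2\hat\qh{}'c$ is a
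$D$-cocycle which $\varepsilon r$ maps to $c$. Let $z_k$ be the $k$-th
term of the sum. We have $\hat\qkos\delta z_0=0$, since $c$ is closed. If
$\hat\qkos\delta z_k=0$, then $2\qkos z_{k+1}=-\delta z_k$, and hence
$\hat\qkos\delta z_{k+1}=0$. So $\sum_kz_k$ is also a $D$-cocycle which
$\varepsilon r$ maps to $c$. In the equivariant case $\hat\qh$ is the
signed extension to cochains of a map of $\g$-modules, so it
anticommutes with $\hat\delta$.
\end{proof}

\end{document}
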